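\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Conj}{Conjecture}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title{Prime factors of $nj\pm a^hk$ for many bases at once}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11P32; Secondary 11A07, 11B25, 11N36}
\keywords{prime factor, partial covering, primitive divisor, greatest
common divisor}

\begin{abstract}
Write $\omega(m)$ for the number of distinct primes dividing $m$. For
fixed $K\geq2$ and large $x$, we find $x^{1-o(1)}$ primes
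$n\in[x,(1+K^{-1})x]$ with
$\omega(nj\pm a^hk)\geq\frac38K^{-2}\log\log x$ whenever
$1\leq j,k\leq K$, $2\leq a\leq(\log x)^{\delta}$ and
$0\leq h\leq(\log x)^{1+\delta}$, where $\delta=\delta(K)>0$. This
proves a conjecture of Pan in a stronger form. We also show that the
count $x^{1-\epsilon}$ in that conjecture can be raised to
$x\exp(-(\log x)^{o(1)})$. For almost every single base $a\leq x$ we
obtain a constant times $(\log\log x)^2$ prime factors, with the best
constant that a congruence condition on $n$ can give.
\end{abstract}
\maketitle

\section{Introduction}

The problem of writing odd numbers as a prime plus a power of $2$ goes
back to de Polignac in 1849. A century later, van der Corput \cite{vdC}
and Erd\H os \cite{Erdos} showed that the odd numbers with no such
representation have positive lower density, and Erd\H os' covering
congruences gave a whole arithmetic progression of them.

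Cohen and Selfridge \cite{CS} and Sun \cite{Sun} extended this
construction to both signs and to prime powers. Tao \cite{Tao} combined
a partial covering with an upper bound sieve. He deduced that, for fixed
$K$, a positive proportion of the primes $n\in[x,(1+K^{-1})x]$ make
$|nj\pm a^hk|$ composite throughout the range
\begin{equation}\label{range}
2\leq a\leq K,\qquad 1\leq j,k\leq K,\qquad 0\leq h\leq K\log x .
\end{equation}
Hopper and Pollack \cite{HP} added a bounded number of shifts.

For $m\neq0$ let $\omega(m)$ count the distinct primes dividing $m$, and
put $\omega(0)=0$. Pan \cite{Pan} proved that at least $x^{1-\epsilon}$
integers $n\in[x,(1+K^{-1})x]$ satisfy
$$
\omega(nj\pm a^hk)\geq(\log\log\log x)^{\frac13-\epsilon}
$$
in the range \eqref{range}. He conjectured that the right side can be
replaced by $(\log\log x)^{1-\epsilon}$. We have found no improvement of
his theorem in the literature. (Much larger bounds are known for $n-2^h$
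when prime factors are counted with multiplicity \cite{Bloom}, but they
rely on a high power of $2$ dividing $n$.)

Our main result proves Pan's conjecture without the $\epsilon$ in the
exponent of $\log\log x$. It also replaces his bounded set of bases by
all bases up to a power of $\log x$. Let $r=r(K)\leq K^2$ be the number
of distinct fractions $k/j$ with $1\leq j,k\leq K$.

\begin{Thm}\label{t1}
Let $0<\epsilon<1$ and let $x$ be large in terms of $\epsilon$. Let $K$
be an integer with $1\leq K\leq(\log\log x)^{1/2}/\log\log\log x$, and
put $\delta=\epsilon^2/(1000K^2)$. Then at least
$x\exp(-(\log x)^{1-\delta})$ primes $n\in[x,(1+K^{-1})x]$ satisfy
$$
\omega(nj\pm a^hk)\geq(1-\epsilon)\frac{3}{8r}\log\log x
$$
for all $2\leq a\leq(\log x)^\delta$, $1\leq j,k\leq K$ and
$0\leq h\leq(\log x)^{1+\delta}$.
\end{Thm}

For fixed $K\geq2$ we have $r\leq K^2-1$, so the choice
$\epsilon=K^{-2}$ gives the bound $\frac38K^{-2}\log\log x$. If fewer
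prime factors are required, we obtain many more integers $n$.

\begin{Thm}\label{t2}
Let $K\geq2$ be an integer and let $x$ be large in terms of $K$. For
every $L$ with $1\leq L\leq\frac38K^{-2}\log\log x$, at least
$$
x\exp\bigg(-\Big(\frac{e\log\log x}{L}\Big)^{3K^2L}\bigg)
$$
integers $n\in[x,(1+K^{-1})x]$ satisfy $\omega(nj\pm a^hk)\geq L$
throughout the range \eqref{range}.
\end{Thm}

Thus $x^{1-\epsilon}$ may be replaced by $x\exp(-(\log x)^{o(1)})$ in
Pan's conjecture, and by $x\exp(-\exp((\log\log\log x)^{4/3}))$ in his
theorem. For a typical large base we can go far beyond the order
$\log\log x$, and we can determine how far congruences reach.

\begin{Thm}\label{t3}
Fix an integer $K\geq1$ and $0<\epsilon<1$. All but $o(x)$ integers
$a\in[2,x]$ have the following two properties.

{\rm(i)} At least $x^{1-\epsilon}$ primes $n\in[x,(1+K^{-1})x]$ satisfy
$$
\omega(nj\pm a^hk)\geq(1-\epsilon)\frac{3}{8r}(\log\log x)^2
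$$
for all $1\leq j,k\leq K$ and $0\leq h\leq K\log x$.

{\rm(ii)} For any integers $b$ and $1\leq W\leq x$, there are $j,k,h$ in
these ranges and a sign for which
$$
\omega\big(\gcd(bj\pm a^hk,W)\big)\leq(1+\epsilon)\frac{3}{8r}(\log\log x)^2 .
$$
\end{Thm}

Like Erd\H os, Tao and Pan, we prescribe $n$ modulo primitive prime
factors of $a^d-1$, and the sieve step in Theorem \ref{t2} follows Tao
and Pan. We use nearly all $d$ in a long range and choose the residues
at random. The few cases left over are then treated one by one with new
primes, as is customary in work on long prime gaps \cite{FGKMT}.

The main difficulty in Theorem \ref{t1} is that many bases might need
the same primes. Sharing the primes equally among $(\log x)^\delta$
bases would leave a trivial bound. Bugeaud, Corvaja and Zannier
\cite{BCZ} and Corvaja and Zannier \cite{CZ} showed that
$\gcd(a_1^{d_1}-1,a_2^{d_2}-1)$ is small for fixed multiplicatively
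independent $a_1,a_2$. Their results come from the subspace theorem and
lack the uniformity needed here. Lemma \ref{gcd} below is an elementary
substitute which holds for most exponents, uniformly in the bases. Its
determinant argument is in the spirit of the gap principle for the
subspace theorem \cite{Schmidt}.

Sections 2, 3 and 4 contain the proofs of the three theorems. Implied
constants are absolute in Section 2, and afterwards may depend on $K$
and $\epsilon$. The letter $p$ denotes a prime, and we write
$$
\ell=\log x,\qquad T=\log\log x .
$$
By a \emph{form} we mean a polynomial $F(n)=nj\pm a^hk$ with $a\geq2$,
$h\geq0$ and $1\leq j,k\leq K$. We call $a$ its base.

\section{Proof of Theorem \ref{t1}}

For $p\nmid a$ let $\ord_p(a)$ be the order of $a$ modulo $p$. Let
$\Psi(a,d)$ be the largest divisor of $a^d-1$ composed of primes $p$
with $\ord_p(a)=d$.

\begin{Lem}\label{prim}
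If $a\geq2$ and $d$ exceeds an absolute constant, then
$\log\Psi(a,d)\geq d/\log d$.
\end{Lem}
\begin{proof}
Let $\Phi_d$ be the $d$th cyclotomic polynomial. For $d\geq3$ the
quotient $\Phi_d(a)/\Psi(a,d)$ is $1$ or a prime factor of $d$
\cite{BV}. Also
$$
\Phi_d(a)=a^{\phi(d)}\prod_{m\mid d}(1-a^{-m})^{\mu(d/m)}
\geq2^{\phi(d)}\prod_{m\geq1}(1-2^{-m})\geq2^{\phi(d)-2}.
$$
The lemma follows, since $\phi(d)\gg d/\log\log d$.
\end{proof}

Call a set $\cP\subseteq\mathbb Z^2$ \emph{simple} if no two of its
points have the same first coordinate or the same second coordinate. In
the next two lemmas, $a_1,a_2\geq2$ are multiplicatively independent
integers, $D\geq1$, and $\cP$ is a simple set contained in $[1,D]^2$.

\begin{Lem}\label{zeros}
Let $f\in\mathbb R[Z_1,Z_2]$ be nonzero and have at most $N$ monomials.
If $f(a_1^{d_1},a_2^{d_2})=0$ for all $(d_1,d_2)\in\cP$, then
$|\cP|\ll N^4\sqrt D$.
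\end{Lem}
\begin{proof}
Write $f=\sum c_{uv}Z_1^uZ_2^v$. We first show that any line contains at
most $N$ points of $\cP$. A line through two of them is not parallel to
an axis, so its lattice points are $(d_1+s_1t,d_2+s_2t)$,
$t\in\mathbb Z$, for some nonzero integers $s_1,s_2$. Along the line,
our equation says that a nontrivial linear combination of at most $N$
functions $(a_1^{us_1}a_2^{vs_2})^t$ vanishes. The numbers
$a_1^{us_1}a_2^{vs_2}$ are distinct, so by Rolle's theorem there are
fewer than $N$ real solutions $t$.

At a point of $\cP$ the terms of $f$ sum to zero. In absolute value, the
largest term is therefore at most $N$ times the second largest. Hence
$\cP$ is covered by at most $N^2$ strips
$$
|\alpha d_1+\beta d_2-\gamma|\leq\log N,
$$
where $\alpha=(u-u')\log a_1$, $\beta=(v-v')\log a_2$ and
$(u,v)\neq(u',v')$. Consider one strip. By symmetry we may assume
$|\beta|\geq|\alpha|$, so that $|\beta|\geq\log2$. Dirichlet's theorem
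gives integers $s$ and $1\leq q\leq\sqrt D$ with
$|q\alpha/\beta-s|\leq D^{-1/2}$. The points of $\cP$ in the strip
satisfy
$$
|sd_1+qd_2-q\gamma/\beta|\leq\Big(1+\frac{\log N}{\log2}\Big)\sqrt D .
$$
So they lie on $O(N\sqrt D)$ lines, and there are $O(N^2\sqrt D)$ of
them.
\end{proof}

\begin{Lem}\label{gcd}
Let $M$ be a positive integer, and suppose that
$$
\gcd(a_1^{d_1}-1,a_2^{d_2}-1)\geq(a_1a_2)^{D/M}
$$
for all $(d_1,d_2)\in\cP$. Then $|\cP|\ll M^{12}\sqrt D$.
\end{Lem}
\begin{proof}
Put $m=4M$ and $N=m^2$. Since $|\cP|\leq D$, we may assume $D\geq N$.
Let $\Delta=\lfloor D/N\rfloor$, and cover $\cP$ by $O(N^2)$ squares
$[y_1,y_1+\Delta]\times[y_2,y_2+\Delta]$ with integers
$1\leq y_i\leq D$.

Take any $N-1$ points of $\cP$ in one square and adjoin the point
$(0,0)$. Consider the $N\times N$ determinant
$$
V=\det\big(a_1^{ud_1}a_2^{vd_2}\big),
$$
with rows indexed by these points $(d_1,d_2)$ and columns by the pairs
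$0\leq u,v<m$. The row of $(0,0)$ consists of ones. Subtracting it from
the other rows, we see that $\pm V$ is the determinant of the $N-1$
vectors
\begin{equation}\label{vectors}
\big(a_1^{ud_1}a_2^{vd_2}-1\big)_{(u,v)\neq(0,0)}\in\mathbb Z^{N-1}.
\end{equation}
Each entry of \eqref{vectors} is a multiple of
$\gcd(a_1^{d_1}-1,a_2^{d_2}-1)$. Thus $V$ is divisible by the product
$G$ of these $N-1$ greatest common divisors. Here $G$ is coprime to
$a_1a_2$, and
$$
G\geq(a_1a_2)^{(N-1)D/M}\geq(a_1a_2)^{15MD}.
$$

Let $S=N(m-1)/2$, which is the sum of $u$, and also of $v$, over all
columns. Every term in the expansion of $V$ has the shape
$\pm a_1^{e_1}a_2^{e_2}$ with
$$
(S-m)y_i\leq e_i\leq S(y_i+\Delta)\qquad(i=1,2).
$$
So $Va_1^{-(S-m)y_1}a_2^{-(S-m)y_2}$ is an integer multiple of $G$, of
absolute value at most
$$
N!\,(a_1a_2)^{mD+S\Delta}\leq(a_1a_2)^{2mD}=(a_1a_2)^{8MD}<G.
$$
In this estimate we used $S\Delta\leq mD/2$ and
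$N!\leq2^{mN}\leq(a_1a_2)^{mD/2}$. It follows that $V=0$.

Consequently the vectors \eqref{vectors}, taken over all points of $\cP$
in the square, span a proper subspace of $\mathbb R^{N-1}$. This is also
true if the square has fewer than $N-1$ such points. So some nonzero
polynomial $\sum_{(u,v)\neq(0,0)}c_{uv}(Z_1^uZ_2^v-1)$ vanishes at all
the corresponding points $(a_1^{d_1},a_2^{d_2})$. By Lemma \ref{zeros}
the square contains $O(N^4\sqrt D)$ points of $\cP$, and so
$|\cP|\ll N^6\sqrt D$.
\end{proof}

We can now divide the primitive prime factors among the bases so that
almost every pair $(a,d)$ receives almost a whole prime.

\begin{Lem}\label{share}
Let $A$ exceed an absolute constant, and let $A^{150}\leq D\leq e^A$.
Let $\cB$ be the set of integers in $[2,A]$ which are not perfect
powers, and let $I$ be the set of integers in $(A^{150},D]$. For
$a\in\cB$ there are sets $\cE_a\subseteq I$ and weights $w(a,p)\geq0$,
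vanishing unless $p\nmid a$ and $\ord_p(a)\in I$, such that
$$
\sum_{d\in\cE_a}\frac1d\ll1,\qquad
\sum_{p:\ \ord_p(a)=d}w(a,p)=1-\frac1A\quad(d\in I\setminus\cE_a),
$$
and such that $\sum_{a\in\cB}w(a,p)\leq1$ for every $p$.
\end{Lem}
\begin{proof}
Call $(a,d)\in\cB\times I$ \emph{rich} if $\omega(\Psi(a,d))\geq A^2$,
and \emph{poor} otherwise. For each poor pair, Lemma \ref{prim} and the
bound $\log d\leq A$ show that $\Psi(a,d)$ is divisible by a prime power
of size at least $\exp(d/A^3)$. Choose one, and denote its prime by
$q(a,d)$. Let $\cE_a$ consist of those $d$ for which $(a,d)$ is poor and
\begin{equation}\label{clash}
q(a,d)=q(a',d')
\end{equation}
for some poor pair $(a',d')$ with $a'\neq a$ and $d'\leq d$.

Fix distinct $a,a'\in\cB$, which are then multiplicatively independent,
and fix $Y\geq A^{150}$. Consider the solutions $(d,d')$ of
\eqref{clash} with $Y<d\leq2Y$ and $d'\leq d$. They form a simple set,
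because either coordinate determines the common prime, and this prime
determines both coordinates. So at most $Y/A^2$ of them have
$d'\leq Y/A^2$. For each of the others, the two chosen prime powers are
powers of the same prime, whence
$$
\gcd(a^d-1,(a')^{d'}-1)\geq\exp(Y/A^5)\geq(aa')^{2Y/M},
\qquad M=\lceil A^6\rceil .
$$
By Lemma \ref{gcd} there are $O(A^{72}\sqrt Y)=O(Y/A^2)$ of these.
Summing over $a'$, we find that $\cE_a$ has $O(Y/A)$ elements in
$(Y,2Y]$. As $I$ is covered by $O(A)$ such intervals, we get
$\sum_{d\in\cE_a}1/d\ll1$.

If $(a,d)$ is rich, spread the weight $1-1/A$ equally over the prime
factors of $\Psi(a,d)$. If $(a,d)$ is poor and $d\notin\cE_a$, put
$w(a,q(a,d))=1-1/A$. Let all other weights be zero. A given prime
receives weight from at most one poor pair, by the definition of the
sets $\cE_a$. It also receives at most $A^{-2}$ from each of at most $A$
rich pairs. Its total weight is therefore at most $1$.
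\end{proof}

Let $\kappa(d)=2$ for even $d$ and $\kappa(d)=1$ for odd $d$. Suppose
that $p>K$, $p\nmid a$ and $d=\ord_p(a)$. By an \emph{$a$-random
residue} modulo $p$ we mean $b\equiv\sigma\rho a^u\pmod p$, where the
sign $\sigma$, the fraction $\rho$ (one of the $r$ fractions $k/j$) and
the exponent $0\leq u<d$ are chosen uniformly and independently. Such a
residue is nonzero, and for every form $F$ with base $a$,
\begin{equation}\label{hit}
\Prob\big(p\mid F(b)\big)\geq\frac{\kappa(d)}{2rd}.
\end{equation}
Indeed, $p\mid F(b)$ means $b\equiv\mp(k/j)a^h\pmod p$. One of the $2rd$
choices gives this residue directly. For even $d$ a second one does,
since $a^{d/2}\equiv-1\pmod p$.

We also recall Chernoff's bounds. If $\xi$ is a sum of independent
random variables with values in $\{0,1\}$ and $\E\xi\geq\lambda\geq0$,
then for $0<t,\eta<1$,
\begin{equation}\label{chernoff}
\E t^\xi\leq e^{-(1-t)\lambda},\qquad
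\Prob\big(\xi\leq(1-\eta)\lambda\big)\leq e^{-\eta^2\lambda/2}.
\end{equation}

\begin{Lem}\label{random}
Let $A\geq K$ exceed an absolute constant, and let
$A^{150}\leq D\leq e^A$. There are a squarefree integer $W$ with
$\log W\leq A^2D^2$ and a random reduced residue $b$ modulo $W$ with the
following property. For every form $F$ with base at most $A$, the
variable $\xi_F=\omega(\gcd(F(b),W))$ is a sum of independent variables
with values in $\{0,1\}$, and
$$
\E\xi_F\geq\frac3{4r}(\log D-151\log A).
$$
\end{Lem}
\begin{proof}
Let $W$ be the product of the primes which receive positive weight in
Lemma \ref{share}. These primes exceed $A^{150}$, and
$$
\log W\leq\sum_{a\in\cB}\sum_{d\leq D}d\log a\leq A^2D^2 .
$$
Independently for each $p\mid W$, select a base $a\in\cB$ with
probability $w(a,p)$, and let $b$ be an $a$-random residue modulo $p$.
With the remaining probability let $b\equiv1\pmod p$.

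Every integer in $[2,A]$ is a power of an element of $\cB$, so we may
suppose that $F$ has base $a\in\cB$. By \eqref{hit} and $\log D\leq A$,
$$
\E\xi_F\geq\frac{1-1/A}{2r}\sum_{d\in I\setminus\cE_a}\frac{\kappa(d)}d
=\frac1{2r}\Big(\frac32\log\frac D{A^{150}}+O(1)\Big).
$$
This gives the stated bound when $A$ is large.
\end{proof}

The last lemma is a form of Linnik's theorem. It follows from
\cite[Theorem 1.1]{TZ}, since the factor there which accounts for a
possible exceptional zero is $\gg W^{-1/2}$; see \cite[\S1.1]{TZ}. We
need it only to make $n$ prime.

\begin{Lem}\label{linnik}
There is an absolute constant $C$ such that if $W\geq2$, $\gcd(b,W)=1$,
$x\geq W^C$ and $1\leq K\leq\log x$, then $[x,(1+K^{-1})x]$ contains
$\gg x/(KW^{3/2}\log x)$ primes congruent to $b$ modulo $W$.
\end{Lem}

We turn to the theorem. Put
$$
A=\ell^\delta,\qquad D=\ell^{1/2}A^{-2},\qquad
\lambda=\Big(1-\frac\epsilon2\Big)\frac{3T}{8r},\qquad
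L=(1-\epsilon)\frac{3T}{8r}.
$$
The bound on $K$ gives $\log A\geq\epsilon^2(\log T)^2/1000$, so
$A\geq T^2\geq4K^2$ for large $x$. Since $\delta<1/1000$, the hypotheses
of Lemma \ref{random} hold. Call the resulting modulus $W_0$. Then
$\log W_0\leq\ell/A^2$, and
$$
\E\xi_F\geq\frac{3T}{8r}(1-306\delta)\geq\lambda\geq\frac{3T}{16K^2}
$$
for every form with base at most $A$. As $L\leq(1-\epsilon/2)\lambda$,
\eqref{chernoff} yields
$$
\Prob(\xi_F<L)\leq\exp\Big(-\frac{3\epsilon^2T}{128K^2}\Big)\leq A^{-20}.
$$
The theorem concerns at most $2K^2A(A\ell+1)\leq A^3\ell$ forms. Hence
we can fix $b$ modulo $W_0$ so that at most $\ell A^{-17}$ of them have
$\xi_F<L$.

To each of these remaining forms assign $\lceil L\rceil\leq T$ primes
from $(A,\ell^2]$ which do not divide $W_0$, using no prime twice. This
is possible: we need at most $\ell$ primes, $W_0$ has at most $\ell$
prime factors, and the interval contains more than $2\ell$ primes. If
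$p$ is assigned to $F$, require also that $F(b)\equiv0\pmod p$. Since
$p$ exceeds $a$, $j$ and $k$, this determines a nonzero residue modulo
$p$. We arrive at a reduced class $b$ modulo an integer $W$ with
$$
\log W\leq\ell A^{-2}+2T^2\ell A^{-17}\leq2\ell A^{-2}.
$$

For every $n\equiv b\pmod W$, each value $F(n)$ in the theorem is
divisible by at least $L$ distinct primes. By Lemma \ref{linnik}, this
class contains at least $2x\exp(-\ell/A)$ primes in $[x,(1+K^{-1})x]$.
At most $A^3\ell$ of them are zeros of one of the forms. Discarding
these, we obtain Theorem \ref{t1}. \qed

\section{Proof of Theorem \ref{t2}}

Here we use a much smaller modulus, and we let a sieve supply the
missing prime factors.

\begin{Lem}\label{sieve}
Let $J$ be an interval of length $N\geq2$, and let $\cQ$ be a set of
primes not exceeding $\sqrt N$. Fix one residue class modulo each
$p\in\cQ$, and let $\nu(m)$ be the number of these classes containing
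$m$. Then for $0<t<1$,
$$
\sum_{m\in J}t^{\nu(m)}\ll N\prod_{p\in\cQ}\Big(1-\frac{1-t}p\Big),
$$
with an absolute implied constant.
\end{Lem}
\begin{proof}
For any $\cQ'\subseteq\cQ$, the upper bound sieve
\cite[Theorem 3.6]{MV} shows that $O(N\prod_{p\in\cQ'}(1-1/p))$ integers
in $J$ avoid the classes belonging to $\cQ'$. Put each $p\in\cQ$ into
$\cQ'$ independently with probability $1-t$. Then $m$ avoids these
classes with probability $t^{\nu(m)}$, and the lemma follows on taking
expectations.
\end{proof}

Put $t=L/T$ and $U=L\log(eT/L)$, so that $U\geq\log T$. We must find
$x\exp(-e^{3K^2U})$ suitable integers. If $3K^2U>T$, this number is less
than $1$, and Theorem \ref{t1} with $\epsilon=K^{-2}$ suffices. So
assume $3K^2U\leq T$. Then $t\log(e/t)\leq1/12$, which forces $t<1/50$.

Apply Lemma \ref{random} with $A=1.45K^2U$ and $D=e^A$. For large $x$ we
obtain
\begin{equation}\label{smallW}
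\log W\leq e^{2.95K^2U}\leq\ell^{59/60},
\end{equation}
and $\E\xi_F\geq1.08U$ for every form $F$ in the range \eqref{range}. By
\eqref{chernoff},
\begin{equation}\label{moment}
\E t^{\xi_F}\leq e^{-1.05U}.
\end{equation}
Let $N=x/(KW)$, which exceeds $x^{1/2}$ by \eqref{smallW}, and let
$$
\cS_b=\{n\in[x,(1+K^{-1})x]:\ n\equiv b\ ({\rm mod}\ W)\}.
$$
Let $\cQ$ be the set of primes in $(K,x^{1/4}]$ which do not divide $W$,
and let $\nu_F(n)$ count the primes of $\cQ$ dividing $F(n)$. If we
write $n=b+Wm$, each of these primes divides $F(n)$ for exactly one
class of $m$. So Lemma \ref{sieve} and Mertens' theorem give, uniformly
in $b$ and $F$,
$$
\sum_{n\in\cS_b}t^{\nu_F(n)}\ll Ne^{-(1-t)T}\frac W{\phi(W)}
\ll\frac{NUe^L}{\ell},
$$
where we used $W/\phi(W)\ll\log\log(3W)\ll U$.

Call $n\in\cS_b$ \emph{bad} if $F(n)\neq0$ and $\omega(F(n))<L$ for some
form $F$ in the range \eqref{range}. For such $n$ and $F$ we have
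$\xi_F+\nu_F(n)<L$, and so $t^{\xi_F+\nu_F(n)-L}\geq1$. There are
$O(\ell)$ forms, and $t^{-L}e^L=e^U$. Hence by \eqref{moment} the
expected number of bad integers is
$$
\ll\ell\cdot t^{-L}e^{-1.05U}\cdot\frac{NUe^L}{\ell}=NUe^{-0.05U}=o(N).
$$
Fix $b$ for which the number of bad integers is at most its expectation.
Remove the bad integers and the $O(\ell)$ zeros of the forms from
$\cS_b$. At least $N/2$ integers remain, and
$N/2\geq x\exp(-e^{3K^2U})$ by \eqref{smallW}. \qed

\section{Proof of Theorem \ref{t3}}

A prime $p$ adds $\log p$ to $\log W$ and serves about a proportion
$1/\ord_p(a)$ of the exponents $h$. This suggests the quantity
$$
\Lambda_a(y)=\sum_{\substack{p\nmid a\\ \ord_p(a)\log p\leq y}}
\frac{\kappa(\ord_p(a))}{\ord_p(a)} .
$$
Let $S_d(z)$ be the sum of $1/p$ over the primes $p\leq z$ with
$p\equiv1\pmod d$. The Brun--Titchmarsh inequality and partial summation
give the well-known bound
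\begin{equation}\label{BT}
S_d(z)\ll\frac{\log\log z}{\phi(d)}\qquad(d\geq1,\ z\geq3),
\end{equation}
with an absolute implied constant.

\begin{Lem}\label{normal}
Suppose that $y=y(x)\to\infty$ and $y\leq\ell/10$. Then
$\Lambda_a(y)=(\frac34+o(1))(\log y)^2$ for all but $o(x)$ positive
integers $a\leq x$.
\end{Lem}
\begin{proof}
Write $\Lambda_a(y)=\sum_{p\leq e^y}f_p(a)$, where the contribution
$f_p$ of $p$ has period $p$ and takes values in $[0,1]$. Let $m_p$ be
its mean over a period. For $d\mid p-1$ there are $\phi(d)$ residues of
order $d$, so
$$
m:=\sum_{p\leq e^y}m_p=\sum_{d\leq2y}\frac{\kappa(d)}d\,\phi(d)S_d(e^{y/d}).
$$
Fix $0<\eta<1$. Use \eqref{BT} for the primes up to $\exp(y^\eta)$, and
the Siegel--Walfisz theorem with partial summation for the larger
primes. Uniformly for $d\leq2y$, this gives
$$
\phi(d)S_d(e^{y/d})=\log(y/d)+O(\eta\log y)+O_\eta(1).
$$
Moreover,
$$
\sum_{d\leq2y}\frac{\kappa(d)}d\log\frac yd=\frac34(\log y)^2+O(\log y).
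$$
As $\eta$ is arbitrary, $m=(\frac34+o(1))(\log y)^2$.

For distinct primes $p$ and $p'$, the average of
$(f_p-m_p)(f_{p'}-m_{p'})$ over $a\leq x$ is $O(pp'/x)$, by the Chinese
remainder theorem. The average of $(f_p-m_p)^2$ is at most $m_p+O(p/x)$.
So the average of $(\Lambda_a(y)-m)^2$ is at most
$m+O(e^{4y}/x)=m+O(1)$, and Chebyshev's inequality completes the proof.
\end{proof}

To prove (i), take $y=\ell/T^3$ and let $a$ satisfy the conclusion of
Lemma \ref{normal}. Let $W$ be the product of the primes $p>K$ counted
in $\Lambda_a(y)$. Then
$$
\log W\leq\sum_{p\mid W}\frac{y}{\ord_p(a)}\leq y\Lambda_a(y)\leq\frac\ell T .
$$
Let $b$ be an $a$-random residue modulo each $p\mid W$, independently.
By \eqref{hit}, for every form $F$ with base $a$ the variable
$\xi_F=\omega(\gcd(F(b),W))$ satisfies
$$
\E\xi_F\geq\frac{\Lambda_a(y)-K}{2r}
\geq\Big(1-\frac\epsilon2\Big)\frac{3T^2}{8r}.
$$
By \eqref{chernoff}, the event $\xi_F<(1-\epsilon)3T^2/(8r)$ has
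probability at most $\exp(-3\epsilon^2T^2/(128r))=o(1/\ell)$. There are
only $O(\ell)$ forms to consider, so for some $b$ none of these events
occurs. Now (i) follows from Lemma \ref{linnik}, after discarding the
zeros of the forms.

To prove (ii), take $y=\ell/10$ and $H=\lfloor K\ell\rfloor+1$. We
average $\omega(\gcd(F(b),W))$ over the $2rH$ forms with base $a$,
$\gcd(j,k)=1$ and $0\leq h<H$, and we bound the contribution of each
$p\mid W$ to this average.

The primes with $p\leq2K$ or $p\mid a$ contribute at most
$2K+\omega(a)$. Let $p$ be any other prime factor of $W$, and put
$d=\ord_p(a)$. For a given fraction and sign, $p$ divides $F(b)$ for at
most $H/d+1$ exponents $h$. The terms $1$ contribute at most
$\omega(W)/H\ll1$ in all. For the primes with $d\log p>y$, the terms
$H/d$ contribute at most $(\log W)/y\leq10$ in all.

It remains to count the terms $H/d$ for the primes with $d\log p\leq y$.
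Put
$$
R_d=\prod\big((kj')^{2d}-(k'j)^{2d}\big),
$$
where the product is over pairs of distinct reduced fractions $k/j$,
$k'/j'$ with entries in $[1,K]$. Then $R_d\neq0$ and $\omega(R_d)\ll d$.
If $p$ divides values $F(b)$ belonging to two different fractions, then
their quotient is congruent to plus or minus a power of $a$, so
$p\mid R_d$. If $p$ divides values belonging to one fraction with both
signs, then $-1$ is a power of $a$ modulo $p$, so $d$ is even. Thus $p$
contributes at most $\kappa(d)/(2rd)$ when $p\nmid R_d$, and at most
$1/d$ in any case. The average is therefore at most
$$
\frac{\Lambda_a(y)}{2r}+\Sigma(a)+\omega(a)+O(1),
$$
where
$$
\Sigma(a)=\sum_{d\leq2y}\frac1d\,
\big|\{p\leq x:\ p\mid R_d,\ \ord_p(a)=d\}\big|.
$$
This bound does not depend on $b$ or $W$. Separating the primes above
$3d^2$ and using \eqref{BT}, we get
\begin{align*}
\frac1x\sum_{a\leq x}\Sigma(a)
&\leq\sum_{d\leq2y}\frac{2\phi(d)}d
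\sum_{\substack{p\mid R_d\\ d\mid p-1}}\frac1p\\
&\ll\sum_{d\leq2y}\frac{\phi(d)}d\Big(S_d(3d^2)+\frac1d\Big)\ll T\log T .
\end{align*}
The average of $\omega(a)$ over $a\leq x$ is $O(T)$. Hence
$\Sigma(a)+\omega(a)\leq T^{3/2}$ for all but $o(x)$ values of $a$, and
(ii) follows from Lemma \ref{normal}. \qed

\begin{Rem}
For a fixed base $a$, the averaging in the proof of (ii) shows that, for
any $b$ and any $W\leq x$, some form $F$ with base $a$ and $h\leq K\ell$
has
$$
\omega(\gcd(F(b),W))\leq\sum_{d\leq\log x}\frac{\omega(\Psi(a,d))}d+O_{a,K}(1).
$$
So a congruence condition cannot improve the order $\log\log x$ in
Theorem \ref{t1} unless the number of primitive prime factors of $2^d-1$
is unbounded on logarithmic average. We expect this to be true, but know
of no proof. If each fixed base behaves like the typical base in Lemma
\ref{normal}, one is led to the following statement.
\begin{Conj}
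For every $K\geq2$ there is $c_K>0$ such that $x^{1-o(1)}$ integers
$n\in[x,(1+K^{-1})x]$ satisfy $\omega(nj\pm a^hk)\geq c_K(\log\log x)^2$
throughout the range \eqref{range}.
\end{Conj}
We have not been able to prove this, nor the weaker bound
$(1-\epsilon)\log\log x$ suggested by the normal order of $\omega$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{BV} G. D. Birkhoff and H. S. Vandiver, \emph{On the integral
divisors of $a^n-b^n$}, Ann. of Math. (2) \textbf{5} (1904), 173--180.

\bibitem{Bloom} T. F. Bloom (ed.), \emph{Erd\H os Problem \#205},
\texttt{www.erdosproblems.com/205}.

\bibitem{BCZ} Y. Bugeaud, P. Corvaja and U. Zannier, \emph{An upper
bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. \textbf{243}
(2003), 79--84.

\bibitem{CS} F. Cohen and J. L. Selfridge, \emph{Not every number is the
sum or difference of two prime powers}, Math. Comp. \textbf{29} (1975),
79--81.

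\bibitem{vdC} J. G. van der Corput, \emph{On de Polignac's conjecture},
Simon Stevin \textbf{27} (1950), 99--105.

\bibitem{CZ} P. Corvaja and U. Zannier, \emph{A lower bound for the
height of a rational function at $S$-unit points}, Monatsh. Math.
\textbf{144} (2005), 203--224.

\bibitem{Erdos} P. Erd\H os, \emph{On integers of the form $2^k+p$ and
some related problems}, Summa Brasil. Math. \textbf{2} (1950), 113--123.

\bibitem{FGKMT} K. Ford, B. Green, S. Konyagin, J. Maynard and T. Tao,
\emph{Long gaps between primes}, J. Amer. Math. Soc. \textbf{31} (2018),
65--105.

\bibitem{HP} J. Hopper and P. Pollack, \emph{Digitally delicate primes},
J. Number Theory \textbf{168} (2016), 247--256.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative
Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{Pan} H. Pan, \emph{On the number of distinct prime factors of
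$nj+a^hk$}, arXiv preprint, July 2009.

\bibitem{Schmidt} W. M. Schmidt, \emph{The subspace theorem in
diophantine approximations}, Compositio Math. \textbf{69} (1989),
121--173.

\bibitem{Sun} Z.-W. Sun, \emph{On integers not of the form
$\pm p^a\pm q^b$}, Proc. Amer. Math. Soc. \textbf{128} (2000),
997--1002.

\bibitem{Tao} T. Tao, \emph{A remark on primality testing and decimal
expansions}, J. Aust. Math. Soc. \textbf{91} (2011), 405--413.

\bibitem{TZ} J. Thorner and A. Zaman, \emph{Refinements to the prime
number theorem for arithmetic progressions}, arXiv:2108.10878.

\end{thebibliography}

\end{document}
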